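\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pv}{\mathrm{pv}\!}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The onset of synchronisation in populations of general limit-cycle oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the synchronisation transition predicted by phase reduction takes place in the unreduced equations. For an infinite population of heterogeneous limit-cycle oscillators of any dimension, with mean-field coupling of any strength, we show that an explicit dispersion function decides the nonlinear stability of incoherence. Under a nondegeneracy condition, which is generic for a first-harmonic instability at weak coupling, partially locked collective oscillations bifurcate at the threshold. We apply the theory to Stuart-Landau oscillators, for which a second-order term of the phase reduction replaces Kuramoto's square-root law by a linear one.
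\end{abstract}

\section{Introduction}

Pacemaker cells, chemical oscillators and lasers can all pass from disorder to a common rhythm when their interaction is increased. Phase reduction owes its prominence to the explanation of this transition by Winfree \cite{Winfree} and Kuramoto \cite{K75,K84}. They replaced each oscillator by its phase, and argued that a large population with scattered frequencies stays incoherent below a critical coupling, at which a cluster of locked oscillators is born.

In this paper we ask whether this is true of the oscillators themselves. We consider
\begin{equation}\label{finite}
\dot x_j = F(x_j,\omega_j,u), \qquad u=\frac1m\sum_{i=1}^m G(x_i,\omega_i)\in\R^p, \qquad x_j\in\R^d,
\end{equation}
where the label $\omega_j$ is the frequency of the $j$-th oscillator and is drawn from a density $g$. As usual, the transition is studied in the limit $m\to\infty$, see \cite{Dobrushin}. The state is then a probability measure $\mu_t$ on the pairs $(x,\omega)$, which is transported by the flow of
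\begin{equation}\label{model}
\dot x = F(x,\omega,u(t)),\quad \dot\omega=0, \qquad\text{where}\quad u(t)=\int G\,d\mu_t .
\end{equation}

Phase reduction is by now available to high order \cite{LP,MNB}. In particular, the parametrisation method of von der Gracht, Nijholt and Rink \cite{GNR} computes it to any order for any finite network of hyperbolic oscillators. However, no finite order answers our question. The linearisation at the incoherent state has continuous spectrum on the imaginary axis, so there is no hyperbolicity that would allow us to discard a small remainder for all time.

For the same reason, even the Kuramoto model resisted analysis for decades. Nonlinear stability of incoherence (``Landau damping'') and the bifurcation were established by Chiba \cite{Chiba15}, Fernandez, G\'erard-Varet and Giacomin \cite{FGG} and Dietert \cite{Dietert}; see \cite{DF} for a review. The damping proof of \cite{FGG} extends to finitely many harmonics, and the bifurcation with two harmonics is treated in \cite{Chiba17}. For oscillators with amplitudes, Matthews, Mirollo and Strogatz \cite{MMS} gave a linear and numerical analysis of the Stuart-Landau case, and Ott, So, Barreto and Antonsen \cite{OSBA} formally derived a dispersion relation for general units. To our knowledge, neither nonlinear stability nor the bifurcation has been proved for general limit-cycle oscillators.

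This paper provides such proofs. The results are phrased in terms of a dispersion function $D(\lambda)$, which is computed from the Floquet data of single oscillators.
\begin{itemize}
\item[{\it i)}] If $D$ has no zero with $\re\lambda\ge0$, then incoherence is nonlinearly stable, and the mean field decays at any prescribed polynomial rate. If $D$ has a zero with $\re\lambda>0$, then incoherence is nonlinearly unstable (Theorem \ref{thm:stab}). The coupling need not be weak.
\item[{\it ii)}] When a zero crosses the imaginary axis, and a nondegeneracy condition holds, periodic collective oscillations with a locked cluster bifurcate (Theorem \ref{thm:bif}).
\item[{\it iii)}] For weakly coupled oscillators, first-order phase reduction predicts the true threshold up to a relative error $O(\varepsilon)$, and the condition in {\it ii)} holds generically (Theorem \ref{thm:weak}).
\item[{\it iv)}] For Stuart-Landau oscillators, from which the Kuramoto model was derived, the order parameter of the bifurcating wave grows like $\kappa-\kappa_c$ instead of $\sqrt{\kappa-\kappa_c}$ (Theorem \ref{thm:SL}). First-order reduction thus gets the critical exponent wrong.
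\end{itemize}
We do not prove stability of the bifurcating oscillations, and all results concern the infinite population with a smooth, compactly supported $g$.

The idea is to reduce the individual oscillators rather than the network. In the incoherent state each oscillator feels a constant input. Near that state it is therefore weakly forced, however strong the coupling is. This leads to a Volterra equation for the mean field, as in \cite{FR,FGG,Dietert}, and to a self-consistency problem for periodic mean fields, as in \cite{K84,Daido}. The main new difficulty is that a general oscillator has infinitely many harmonics. In the stability problem, a disturbance at time $s$ then produces echoes at all later rational multiples of $s$. In the bifurcation problem, the frequencies meet a dense set of Arnold tongues, and the response of the population is in general not differentiable at zero forcing.

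In Section \ref{sec:volterra} we derive the Volterra equation, and in Section \ref{sec:stab} we use it to prove stability and instability. Section \ref{sec:bif} contains the bifurcation theorem. Section \ref{sec:weak} treats weak coupling, and Section \ref{sec:SL} applies the theory to Stuart-Landau oscillators.

\section{An exact equation for the mean field}\label{sec:volterra}

We write $\T=\R/2\pi\mathbb Z$ and $\jb t=1+|t|$. Let $I\subset(0,\infty)$ be a compact interval, let $F$ and $G$ be smooth, and let $g$ be a smooth probability density supported in the interior of $I$. We make two assumptions.
\begin{itemize}
\item[(A1)] For each $\omega\in I$, the field $F(\cdot,\omega,0)$ has an attracting hyperbolic periodic orbit, given by an embedding $e_0(\cdot,\omega):\T\to\R^d$ that depends smoothly on $\omega$ and satisfies $\omega\,\partial_\phi e_0=F(e_0,\omega,0)$.
\item[(A2)] The image $\mu_*$ of $g(\omega)\,d\omega\,d\phi/2\pi$ under $(\phi,\omega)\mapsto(e_0(\phi,\omega),\omega)$ satisfies $\int G\,d\mu_*=0$.
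\end{itemize}
Thus $\mu_*$ is a stationary solution of \eqref{model}, the {\it incoherent state}, and the mean field is measured from its value in this state. Any scalar parameter on which the frequency depends with nonzero derivative can be traded for the label $\omega$.

\begin{lem}\label{lem:coord}
There are $r_0,\lambda_0>0$ and smooth coordinates $(\phi,y,\omega)\in\cN:=\T\times\{|y|\le r_0\}\times I$, in which $e_0(\phi,\omega)$ has coordinates $(\phi,0,\omega)$ and
\begin{equation}\label{coord}
\dot\phi=\omega+a\,u,\qquad \dot y=\Lambda+c\,u .
\end{equation}
Here $a$ and $c$ are smooth matrix-valued functions of $(\phi,y,\omega,u)$. The function $\Lambda(\phi,y,\omega)$ vanishes at $y=0$, and $w^T\partial_y\Lambda\,w\le-2\lambda_0|w|^2$ for all $w$.
\end{lem}
\begin{proof}
The orbits form a normally attracting cylinder with zero tangential exponents. Hence the asymptotic phase $\phi$ is smooth in $(x,\omega)$, see \cite{Fenichel,Guck}, and $\dot\phi=\omega$ when $u=0$. The tangent spaces to its level sets along the orbits form an orientable, and hence trivial, bundle over $\T\times I$. Let $\Psi_t$ be the linearised flow on this bundle. For large $T$, the quadratic form $\int_0^T|\Psi_tw|^2dt$ has derivative $|\Psi_Tw|^2-|w|^2<0$ along $\Psi_t$. Choose $y$ so that its linearisation gives orthonormal fibre coordinates for this form, and take $r_0$ small.
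\end{proof}

It follows that
\begin{equation}\label{ydecay}
\tfrac{d}{dt}|y|\le-2\lambda_0|y|+C|u| .
\end{equation}
So $\cN$ is forward invariant as long as $|u|\le u_0$, for a small $u_0>0$. By a {\it state} we mean a probability measure on $\cN$ with $\omega$-marginal $g$. The contraction principle gives a unique solution of \eqref{model} for every initial state, for as long as $|u|<u_0$.

Let $\Phi_t$ be the flow of \eqref{coord} from time $0$ to time $t$. For a function $\chi$ on $\cN$, let $S_t\chi$ be its composition with the flow for $u=0$. We split
$$\chi=\sum_k\chi_k(\omega)e^{ik\phi}+\chi^\perp,\qquad\text{where $\chi^\perp$ vanishes at $y=0$.}$$

\begin{lem}\label{lem:flow}
Let $j\ge1$.
\begin{itemize}
\item[{\it i)}] If $|u|\le u_0$ on $[0,t]$ and $\int_0^t|u|\le1$, then the derivatives of order $j$ of $\Phi_t$ with respect to $(\phi,y,\omega)$ are bounded by $C_j\jb t^j$.
\item[{\it ii)}] We have $S_t\chi=\sum_k\chi_k(\omega)e^{ik(\phi+\omega t)}+S_t\chi^\perp$, with $\|S_t\chi^\perp\|_{C^j}\le C_je^{-\lambda_0t}\|\chi\|_{C^{j+1}}$.
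\end{itemize}
\end{lem}
\begin{proof}
We use induction on $j$. Let $(w_1,w_2)$ be a derivative of order $j$ of $(\phi(t),y(t))$. For small $u_0$, the chain rule and the induction hypothesis give
\begin{align*}
|\dot w_1|&\le C|u|\big(|w_1|+|w_2|+\jb t^j\big)+1,\\
\tfrac d{dt}|w_2|&\le-\lambda_0|w_2|+C\big(|w_1|+\jb t^j\big).
\end{align*}
The second line gives $|w_2(t)|\le C(\sup_{s\le t}|w_1(s)|+\jb t^j)$. Inserting this in the first line and applying Gr\"onwall's inequality proves {\it i)}.

For $u=0$ we have $\phi(t)=\phi+\omega t$ and $|y(t)|\le r_0e^{-2\lambda_0t}$. Because $\Lambda$ vanishes at $y=0$, each inhomogeneous term in the equation for $w_2$ is bounded by a polynomial in $t$ times $|y(t)|$ or a lower derivative of $y(t)$. So $|w_2|$ is at most a polynomial times $e^{-2\lambda_0t}$, which implies {\it ii)}.
\end{proof}

Define $X_u\chi:=\partial_\phi\chi\,a+\partial_y\chi\,c$. Differentiating $s\mapsto\int S_{t-s}\chi\,d\mu_s$ gives Duhamel's formula
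\begin{equation}\label{duhamel}
\int\chi\,d\mu_t=\int S_t\chi\,d\mu_0+\int_0^t\Big(\int X_{u(s)}S_{t-s}\chi\,d\mu_s\Big)u(s)\,ds .
\end{equation}
We take $\chi=G$ and write $\rho_s=\mu_s-\mu_*$. The result is the Volterra equation
\begin{equation}\label{volterra}
u=K*u+f+E,
\end{equation}
in which $K(t)=\int X_0S_tG\,d\mu_*$, $f(t)=\int S_tG\,d\rho_0$, and
\begin{equation}\label{Edef}
E(t)=\int_0^t\Big(\int(X_{u(s)}-X_0)S_{t-s}G\,d\mu_*+\int X_{u(s)}S_{t-s}G\,d\rho_s\Big)u(s)\,ds .
\end{equation}
By Lemma \ref{lem:flow},
\begin{equation}\label{XSG}
X_uS_tG=\sum_{k\ne0}ik\,G_k(\omega)e^{ik\phi}a\;e^{ik\omega t}+X_uS_tG^\perp .
\end{equation}
In terms of the {\it phase response} $A(\phi,\omega):=a(\phi,0,\omega,0)$, we therefore have
\begin{equation}\label{kernel}
K(t)=\sum_{k\ne0}ik\int G_kA_{-k}\,e^{ik\omega t}g\,d\omega+\int X_0S_tG^\perp d\mu_* .
\end{equation}
Integration by parts in $\omega$ shows that $K$ and $K'$ decay faster than any power of $t$. So $\hat K(\lambda)=\int_0^\infty e^{-\lambda t}K(t)\,dt$ is smooth on $\re\lambda\ge0$, and $|\hat K(\lambda)|\le C/\jb\lambda$ there.

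\begin{defi}
The {\it dispersion function} is $D(\lambda):=\det(1-\hat K(\lambda))$.
\end{defi}

\begin{remk}
Let $N(\phi,\omega)$ be a fast fibre map and $L(\omega)$ a Floquet matrix of the orbit, possibly complex, in the sense of \cite{GNR}. Along the orbit, write $\partial_uF=\partial_\phi e_0\,A+NB$ and $P=\partial_xG\,N$. The linearised flow sends $N(\phi)$ to $N(\phi+\omega t)e^{Lt}$, so for $\re\lambda>0$,
\begin{equation}\label{floquet}
\hat K(\lambda)=\sum_k\int\Big(\frac{ik\,G_kA_{-k}}{\lambda-ik\omega}+P_k(\lambda-ik\omega-L)^{-1}B_{-k}\Big)g\,d\omega .
\end{equation}
The two terms are the contributions of the phases and of the amplitudes. The equation $D=0$ is the dispersion relation of \cite{OSBA}, specialised to periodic units.
\end{remk}

\section{Stability and instability of incoherence}\label{sec:stab}

Damping is caused by phase mixing, so perturbations need some regularity in $\omega$. For a signed measure $\rho$ on $\cN$, let $\|\rho\|_n$ be the smallest constant for which
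$$\Big|\int\chi\,e^{i\xi\omega}\,d\rho\Big|\le\|\rho\|_n\,\|\chi\|_{C^{j+1}}\jb\xi^{-j}\qquad\text{for all $\chi$, $\xi\in\R$ and $0\le j\le n$.}$$
Integration by parts shows that $\|\mu_*\|_n<\infty$. It also shows that $\|\mu_0-\mu_*\|_n$ is small if $\mu_0$ arises from $\mu_*$ by a $C^n$-small displacement of the oscillators, or by redistributing a small fraction of them with a smooth compactly supported density.

\begin{thr}\label{thm:stab}
Assume (A1) and (A2).
\begin{itemize}
\item[{\it i)}] Suppose that $D(\lambda)\ne0$ for $\re\lambda\ge0$. Let $\gamma\ge5$ be an integer and $n=2\gamma^2$. If $\mu_0$ is a state for which $\eta=\|\mu_0-\mu_*\|_n$ is sufficiently small, then the solution of \eqref{model} exists for all $t\ge0$, and for every smooth $\chi$,
$$|u(t)|\le C\eta\jb t^{-\gamma}\quad\text{and}\quad\Big|\int\chi\,d\mu_t-\int\chi\,d\mu_*\Big|\le C_\chi\eta\jb t^{-\gamma}.$$
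\item[{\it ii)}] Suppose that $D$ has a zero with $\re\lambda>0$. Then there is a $\delta>0$ such that, for every $n$, there are states with $\|\mu_0-\mu_*\|_n$ arbitrarily small whose mean field reaches $|u(t)|\ge\delta/2$.
\end{itemize}
\end{thr}

Part {\it i)} is proved by a bootstrap. In the next two lemmas we assume that
\begin{equation}\label{boot}
|u(t)|\le\delta\jb t^{-\gamma}\ \text{ on }[0,T],\qquad\eta\le\delta\le\min(u_0,1).
\end{equation}
Constants do not depend on $T$, $\eta$ or $\delta$.

\begin{lem}\label{lem:rho}
For $\|\chi\|_{C^{n+1}}\le1$ and $s\le T$, the quantity $J(s,\xi)=|\int\chi e^{i\xi\omega}d\rho_s|$ satisfies
\begin{align}
J(s,\xi)&\le C\delta\Big(\jb s^{-\gamma}+\sum_l\jb l^{-\gamma-2}\jb{\xi+ls}^{-2}\Big),\label{J1}\\
J(s,\xi)&\le C\delta^{1/2}\jb s^{1/2}\big(\jb s/\jb\xi\big)^{n/2}.\label{J2}
\end{align}
\end{lem}
\begin{proof}
The function $|y|$ is Lipschitz and vanishes on the support of $\mu_*$, so $\int|y|\,d\mu_0\le C\eta$. By \eqref{ydecay}, $\int|y|\,d\mu_s\le C\delta\jb s^{-\gamma}$. This bounds the contribution of $\chi^\perp$.

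For the Fourier modes, write $\phi(s)=\phi+\omega s+\vartheta_s$, where $\vartheta_s=\int_0^sau\,ds'$. Lemma \ref{lem:flow} gives $\|\vartheta_s\|_{C^3}\le C\int_0^s|u(s')|\jb{s'}^3ds'\le C\delta$. Since $\mu_*$ is invariant under the unforced flow,
\begin{align*}
\int\chi_le^{il\phi}e^{i\xi\omega}d\rho_s={}&\int\chi_le^{il\phi}(e^{il\vartheta_s}-1)e^{i(\xi+ls)\omega}d\mu_0\\&+\int\chi_le^{il\phi}e^{i(\xi+ls)\omega}d\rho_0 .
\end{align*}
We use the definition of $\|\cdot\|_n$ with $j=2$, and the bound $\|\mu_0\|_n\le C$. Both terms are then at most $C\delta\jb l^4\|\chi_l\|_{C^3}\jb{\xi+ls}^{-2}$. As $\|\chi_l\|_{C^3}\le C\jb l^{2-n}$, this proves \eqref{J1}. In particular, $J\le C\delta$.

Finally, $\|\chi\circ\Phi_s\|_{C^{n+1}}\le C\jb s^{n+1}$, which gives $J\le C\jb s^{n+1}\jb\xi^{-n}$. The geometric mean of the last two bounds is \eqref{J2}.
\end{proof}

\begin{lem}\label{lem:E}
On $[0,T]$ we have $|f(t)|\le C\eta\jb t^{-\gamma}$ and $|E(t)|\le C\delta^{3/2}\jb t^{-\gamma}$.
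\end{lem}
\begin{proof}
Expand $S_tG$ by Lemma \ref{lem:flow}. The mode $k=0$ does not contribute to $f$, because $\mu_0$ and $\mu_*$ have the same marginal. The other modes contribute at most $\eta\|G_ke^{ik\phi}\|_{C^{\gamma+1}}\jb{kt}^{-\gamma}$, and $S_tG^\perp$ contributes at most $C\eta e^{-\lambda_0t}$. This proves the bound on $f$.

The first inner integral in \eqref{Edef} is at most $C|u(s)|\jb{t-s}^{-\gamma}$, by the argument that gave the decay of $K$. In the second inner integral we insert \eqref{XSG}. The term with $G^\perp$ is at most $C\delta e^{-\lambda_0(t-s)}$. These two terms contribute at most $C\delta^2\jb t^{-\gamma}$ to $E$.

The functions $ikG_ke^{ik\phi}a$ decay in $C^{n+1}$ faster than any power of $k$, uniformly in $|u|\le u_0$. It therefore suffices to show, for $k\ne0$ and with $J$ replaced by its bounds from Lemma \ref{lem:rho}, that
\begin{equation}\label{echo}
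\int_0^t\jb s^{-\gamma}J(s,k(t-s))\,ds\le C\delta^{1/2}|k|^\gamma\jb t^{-\gamma}.
\end{equation}
This is clear for $t\le1$. For $t\ge1$ we split the integral at $s_0=\frac12t^{1-1/\gamma}$.

For $s\le s_0$ we have $|k(t-s)|\ge t/2$. So \eqref{J2} bounds this part by $C\delta^{1/2}t^{-n/(2\gamma)}=C\delta^{1/2}t^{-\gamma}$.

For $s\ge s_0$ we use \eqref{J1}. Its first term gives $C\delta s_0^{1-2\gamma}\le C\delta t^{-\gamma}$. The other terms lead to the integrals
$$\int_{s_0}^t\jb s^{-\gamma}\jb{kt-(k-l)s}^{-2}ds .$$
The region $|k-l|s\le t/2$ contributes at most $Ct^{-2}s_0^{1-\gamma}\le Ct^{-\gamma}$. The complementary region contains the echo. There $k\ne l$, the first factor is at most $C|k-l|^\gamma t^{-\gamma}$, and the second factor has integral at most $2$. Summing against $\jb l^{-\gamma-2}$ yields \eqref{echo}.
\end{proof}

Let $Q=K+K*Q$ be the resolvent kernel of $K$. Equation \eqref{volterra} is equivalent to
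\begin{equation}\label{resolved}
u=(f+E)+Q*(f+E).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:stab} i)]
The weighted Paley-Wiener theorem \cite[Chapters 2 and 4]{GLS} states that $\int\jb t^\gamma|Q|<\infty$ whenever $\int\jb t^\gamma|K|<\infty$ and $\det(1-\hat K)\ne0$ on $\re\lambda\ge0$. Under \eqref{boot}, Lemma \ref{lem:E} and \eqref{resolved} thus give
$$|u(t)|\le C_1(\eta+\delta^{3/2})\jb t^{-\gamma},$$
for some $C_1\ge1$. Take $\delta=4C_1\eta$, with $\eta$ so small that $C_1\delta^{1/2}\le\frac14$. Then \eqref{boot} holds near $t=0$ and implies the same bound with $\delta/2$. By continuity it holds for all time. For a general observable, apply \eqref{duhamel} and repeat the estimates for $K$, $f$ and $E$ with $\chi$ in place of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab} ii)]
The number $\varrho=\limsup_{t\to\infty}t^{-1}\log|Q(t)|$ is finite, because $K$ is bounded. It is positive, since otherwise $(1-\hat K)(1+\hat Q)=1$ on $\re\lambda>0$. Choose $w\in\R^p$ such that $Q(t)w$ also has growth rate $\varrho$.

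Let $\mu_0$ be the image of $\mu_*$ under the displacement of $(\phi,y)$ by $\eta(aw,cw)$, evaluated at $u=0$. Then $\|\rho_0\|_n\le C_n\eta$. By Lemma \ref{lem:flow}, the derivatives of the unforced flow with respect to $(\phi,y)$ are bounded uniformly in time. Hence $f=\eta Kw+O(\eta^2)$ uniformly in $t$. For the same reason, \eqref{duhamel} gives
$$\Big|\int X_{u(s)}S_{t-s}G\,d\rho_s\Big|\le C\Big(\eta+\int_0^s|u|\Big).$$
Therefore $u=\eta Qw+E_1+Q*E_1$, where
$$|E_1(t)|\le C\eta^2+C\int_0^t|u(s)|\Big(|u(s)|+\eta+\int_0^s|u|\Big)ds .$$

Put $\varrho_1=3\varrho/4$. The function $|Q(t)w|e^{-\varrho_1t}$ is unbounded. So there are arbitrarily large times $T$ at which it exceeds $1$ and attains its maximum over $[0,T]$. Set $\eta=\delta/|Q(T)w|$ and $\ell(t)=\delta e^{\varrho_1(t-T)}$. Then $\eta\le\ell(0)$, and $\eta|Qw|\le\ell$ on $[0,T]$. As long as $|u|\le2\ell$, we have $|E_1|\le C\ell^2$. Because $2\varrho_1>\varrho$, also $|Q*E_1|\le C\ell^2$. For small $\delta$, independent of $T$, this gives $|u-\eta Qw|\le\ell/2$. The bound $|u|\le2\ell$ thus persists on $[0,T]$, and $|u(T)|\ge\delta/2$. Finally, $\eta\to0$ as $T\to\infty$.
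\end{proof}

\section{Bifurcation of collective oscillations}\label{sec:bif}

We now let $F$, $G$ and $g$ depend smoothly on a parameter $\kappa$ near $\kappa_c$. We assume (A1) and (A2) for each $\kappa$, with $g$ supported in a fixed compact subset of the interior of $I$. We also assume the following at $\kappa=\kappa_c$.
\begin{itemize}
\item[(B)] There is an $\Omega_c$ with $g(\Omega_c)>0$ and $I\subset(\Omega_c/2,2\Omega_c)$, such that the kernel of $1-\hat K(i\Omega_c)$ is spanned by a unit vector $v$ with $A_{-1}(\Omega_c)v\ne0$.
\end{itemize}
We fix the argument of $v$ by requiring that $b_c:=2iA_{-1}(\Omega_c)v>0$.

Let $\cW$ be the space of maps $V:\T\to\R^p$ with $\|V\|:=\sum_l|V_l|<\infty$. Given a small amplitude $R>0$, we look for a solution whose mean field is
$$u(t)=RV(\Omega t),\qquad V(\tau)=ve^{i\tau}+\bar ve^{-i\tau}+W(\tau),\qquad v^*W_1=0 .$$
The unknown is $\zeta=(W,\Omega-\Omega_c,\kappa-\kappa_c)$, and $|\zeta|$ is the sum of the norms of its components. Linear theory predicts that the population answers this input with the mean field $RK_\zeta V$, where $(K_\zeta V)_l=\hat K(il\Omega)V_l$. The operator $K_\zeta$ is compact and depends continuously on $\zeta$.

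This prediction fails for oscillators with $\omega-\Omega=O(R)$. After averaging and rescaling time, their phase difference $\psi=\phi-\Omega t$ satisfies $\dot\psi=s+H(\psi)$, where
\begin{equation}\label{sH}
s=\frac{\omega-\Omega}R+A_0(\Omega)V_0,\qquad H(\psi)=\sum_{j\ne0}A_j(\Omega)V_{-j}e^{ij\psi}.
\end{equation}
We write $H=-b\sin(\psi-\psi_0)+\tilde H$, where $\tilde H$ contains the harmonics $|j|\ge2$. Then $b=b_c+O(|\zeta|)$, $\psi_0=O(|\zeta|)$ and $\|\tilde H\|_{C^1}=O(\|W\|)$. Our first lemma computes the total contribution of these oscillators.

\begin{lem}\label{lem:adler}
Let $H=-\sin\psi+\tilde H$, where $\tilde H$ has mean zero and $\epsilon=\|\tilde H\|_{C^1}$ is small. Let $\nu_s$ be a measurable family of invariant probability measures for $\dot\psi=s+H(\psi)$, carried by $[-\frac\pi2,\frac\pi2]$ when $|s|<1-2\epsilon$. For $k\ne0$ there are linear functionals $\ell_k$, with $|\ell_k\tilde H|\le C|k|\epsilon$, such that
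$$\lim_{M\to\infty}\int_{-M}^M\int e^{ik\psi}d\nu_s\,ds=i\pi\sgn(k)H_{-k}+\ell_k\tilde H+\mathrm{err}_k .$$
Here $|\mathrm{err}_k|\le C|k|\epsilon$, and $\mathrm{err}_k=o(\epsilon)$ for each $k$, uniformly in $\tilde H$ and in the family.
\end{lem}
\begin{proof}
By conjugation we may assume that $k\ge1$. First let $\tilde H=0$, and call the measures $\nu_s^0$. They are point masses at $\arcsin s$ for $|s|<1$, and have density $\sqrt{s^2-1}/(2\pi|s-\sin\psi|)$ for $|s|>1$. In both cases
\begin{equation}\label{qdef}
\int e^{ik\psi}d\nu^0_s=q(s)^k,\qquad q(s)=i\big(s-\sqrt{s^2-1}\big),
\end{equation}
where $q$ is holomorphic in the upper half-plane and $q(s)\sim i/(2s)$ at infinity. This is the familiar structure behind \cite{OA}. Closing the contour shows that the limit is $\pi/2$ for $k=1$ and $0$ for $k\ge2$, as claimed.

In general, put $\Delta(s)=\int e^{ik\psi}d\nu_s-q(s)^k$ and $\sigma=\big||s|-1\big|$. There are four regions.

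{\it 1. $|s|<1-2\epsilon$.} The measure $\nu_s$ is carried by points of $[-\frac\pi2,\frac\pi2]$ with $|\sin\psi-s|\le\epsilon$. So $|\Delta|\le Ck\epsilon\sigma^{-1/2}$.

{\it 2. $1+2\epsilon<|s|\le3$.} Now $\nu_s$ is proportional to $(1+\theta)\nu^0_s$, where $\theta=-\tilde H/(s+H)$ satisfies $|\theta|\le2\epsilon/|s-\sin\psi|$ and $1+\theta\ge\frac23$. Hence $|\Delta|\le\frac32\int|e^{ik\psi}-q^k|\,|\theta|\,d\nu^0_s$. Let $x$ be the distance from $\psi$ to $\sgn(s)\pi/2$. Then $|s-\sin\psi|$ is comparable to $\sigma+x^2$, and $|e^{ik\psi}-q^k|\le Ck(x+\sqrt\sigma)$. Thus
$$|\Delta|\le Ck\epsilon\int_0^\pi\frac{\sqrt\sigma\,(x+\sqrt\sigma)}{(\sigma+x^2)^2}\,dx\le Ck\epsilon\sigma^{-1/2}.$$

{\it 3. $|s|>3$.} Expanding the density in $1/s$ gives $\Delta=-\tilde H_{-k}/s+O(\epsilon/s^2)$. The first term is odd in $s$ and integrates to zero.

{\it 4. $\sigma\le2\epsilon$.} This region has length at most $8\epsilon$, and $|\Delta|\le2$. The only invariant probability measure of $\dot\psi=\pm1-\sin\psi$ is the point mass at $\pm\pi/2$. By weak compactness, $\Delta\to0$ uniformly in this region as $\epsilon\to0$. Its contribution is therefore $o(\epsilon)$.

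For each fixed $s\ne\pm1$ we have $\Delta(s)=\ell_{k,s}\tilde H+O_{k,s}(\epsilon^2)$, where
$$\ell_{k,s}\tilde H=\begin{cases}ik\,q^k\,\tilde H(\arcsin s)/\sqrt{1-s^2}&\text{if }|s|<1,\\[2pt]-\displaystyle\int\frac{(e^{ik\psi}-q^k)\tilde H}{s-\sin\psi}\,d\nu^0_s&\text{if }|s|>1 .\end{cases}$$
This linearisation inherits the bounds from regions 1 to 3. Dominated convergence now proves the lemma, with $\ell_k\tilde H=\pv\int\ell_{k,s}\tilde H\,ds-i\pi\tilde H_{-k}$.
\end{proof}

We can now state the theorem. All data in the following definitions are taken at $\kappa_c$. Define a compact operator $\cL$ on $\cW$ by $(\cL W)_0=0$ and
$$(\cL W)_k=(gG_k)(\Omega_c)\;\ell_k\Big(\sum_{|j|\ge2}A_j(\Omega_c)W_{-j}e^{ij\psi}\Big).$$
Let $\cS$ be the derivative at $\zeta=0$ of the map $\zeta\mapsto(1-K_\zeta)V-\cL W$. Finally, let $k_*\ge2$ be the smallest denominator of a rational number other than $1$ in $I/\Omega_c$, and put
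$$\beta=16\,\|g\|_\infty\;\sup_{|j|\ge k_*}\|A_j\|_\infty\;\sum_k|k|\,\|G_k\|_\infty .$$
The operator $\cL$ accounts for the main Arnold tongue, and $\beta$ bounds the effect of all other tongues.

\begin{thr}\label{thm:bif}
Assume (B), and assume that $\cS$ is invertible with $\beta\|\cS^{-1}\|<1$. Then for every small $R>0$ there is a $\zeta$, with $\zeta\to0$ as $R\to0$, for which \eqref{model} has a periodic solution with mean field $RV(\Omega t)$. In this solution, a fraction of at least $(2b_cg(\Omega_c)+o(1))R$ of the oscillators is locked to the mean field, meaning that $\phi(t)-\Omega t$ stays bounded.
\end{thr}

\begin{remk}\label{rem:hopf}
Suppose that the phase response has no harmonics with $|j|\ge2$. Then $\cL=0$ and $\beta=0$, and $\cS$ is block diagonal. By Jacobi's formula, its first block is invertible exactly when $(\Omega,\kappa)\mapsto D(i\Omega)$ has invertible derivative. The other blocks are invertible when $D(il\Omega_c)\ne0$ for $l=0,2,3,\dots$. These are the usual conditions for a Hopf bifurcation. Section \ref{sec:weak} shows that at weak coupling the higher harmonics need not be small.
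\end{remk}

A periodically forced oscillator may have many invariant measures, so we work with all of them at once, subject to one restriction.

\begin{defi}
A {\it response} is a measurable family $(\nu_\omega)_{\omega\in I}$ of probability measures in $(\phi,y,\tau)$, invariant under \eqref{coord} with $u=RV(\tau)$ and $\dot\tau=\Omega$. It is {\it admissible} if $d\omega\,\nu_\omega$ gives no mass to the open set where
\begin{equation}\label{forbidden}
|s|<b-2\|\tilde H\|_{C^1}-R^{1/2}\quad\text{and}\quad|\phi-\tau-\psi_0|>\tfrac\pi2+R^{1/2}.
\end{equation}
Weighting a response by $g$ and conditioning on $\tau=\Omega t$ gives a periodic family of states $\mu_t$, transported by the forced flow. Its {\it output} is $Y(\tau)=R^{-1}\int G\,d\mu_{\tau/\Omega}$.
\end{defi}

By \eqref{ydecay}, every response is carried by $\{|y|\le CR\}$. A response with $Y=V$ solves \eqref{model}.

\begin{lem}\label{lem:adm}
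For small $R$ and $\zeta$, the admissible responses form a nonempty convex set. For fixed $R$, the pairs of $\zeta$ and an admissible response form a closed set, if responses carry the weak topology of $d\omega\,\nu_\omega$.
\end{lem}
\begin{proof}
Invariance is a closed linear condition, and \eqref{forbidden} consists of strict inequalities that are continuous in $\zeta$. So only existence needs proof. Start all oscillators at $(\phi,y,\tau)=(\psi_0,0,0)$; then $|y|\le CR$ for all $t\ge0$. Suppose that the first inequality in \eqref{forbidden} holds. During one period $\psi=\phi-\tau$ moves by $O(R)$, and its net change is $\frac{2\pi R}\Omega(s+H(\psi))+O(R^2)$. At the ends of the arc $|\psi-\psi_0|\le\pi/2$, the quantity $s+H$ points inward and has modulus at least $R^{1/2}$. So $\psi$ lies in this arc after every period, and the orbit never enters \eqref{forbidden}. Any weak limit of the time averages is an admissible response.
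\end{proof}

\begin{prop}\label{prop:resp}
Let $\beta'>\beta$. For every small $\epsilon>0$ there is an $R_0>0$ such that, for $R<R_0$ and $|\zeta|\le\epsilon$, the output of every admissible response satisfies
$$\|Y\|_{H^1(\T)}\le C\qquad\text{and}\qquad\|Y-K_\zeta V-\cL W\|\le\beta'\epsilon .$$
\end{prop}
\begin{proof}
{\it Step 1: moments.} Put $m_{kl}(\omega)=\int e^{i(k\phi-l\tau)}d\nu_\omega$, and $\omega_{kl}=l\Omega/k$ for $k\ne0$. Invariance gives $m_{0l}=0$ for $l\ne0$. For $k\ne0$ it gives
\begin{align}
(\omega-\omega_{kl})m_{kl}&=-\int e^{i(k\phi-l\tau)}au\,d\nu_\omega\nonumber\\
&=-R\sum_{k',l'}A_{k'}V_{l'}\,m_{k+k',\,l-l'}+O(R^2).\label{moments}
\end{align}
In particular, uniformly in $(k,l)$,
\begin{equation}\label{mbound}
|m_{kl}|\le\min\Big(1,\frac{CR}{|\omega-\omega_{kl}|}\Big),\qquad\text{and so}\qquad\|m_{kl}\|_{L^2(I)}\le CR^{1/2}.
\end{equation}
The second bound holds for all $(k,l)\ne(0,0)$.

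{\it Step 2: the amplitudes.} The contribution $Y^\perp$ of $G^\perp$ to $Y$ is bounded, because $|y|\le CR$. Formula \eqref{duhamel}, started at time $-\infty$, gives
$$Y_l^\perp=\int_0^\infty e^{-il\Omega t}\int g\int(X_uS_tG^\perp)\,V(\tau)e^{-il\tau}\,d\nu_\omega\,d\omega\,dt .$$
Setting $y=0$ and $u=0$ in $X_uS_tG^\perp$ causes an error $O(R)$. Now expand in $\phi$ and $\tau$. By \eqref{mbound}, the moments other than $m_{00}=1$ contribute $O(R^{1/2})$ in total. What remains is the Laplace transform at $il\Omega$ of the last term in \eqref{kernel}, applied to $V_l$.

{\it Step 3: away from resonance.} By (A2), the rest of $Y_l$ is $\sum_{k\ne0}Y_{kl}$, where $Y_{kl}=R^{-1}\int gG_km_{kl}\,d\omega$. Let $M\ge1$. On the set $|\omega-\omega_{kl}|>MR$ we divide \eqref{moments} by $\omega-\omega_{kl}$. The term $(k',l')=(-k,l)$ involves $m_{00}$ and produces a truncated principal value. For the other terms we use Cauchy-Schwarz, with \eqref{mbound} and the fact that $1/(\omega-\omega_{kl})$ has $L^2$-norm $O((MR)^{-1/2})$ on this set. Uniformly in $(k,l)$, we obtain
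\begin{align}
Y_{kl}={}&\frac1R\int_{|\omega-\omega_{kl}|\le MR}gG_km_{kl}\,d\omega-\pv\int\frac{gG_kA_{-k}V_l}{\omega-\omega_{kl}}\,d\omega\nonumber\\
&+\|gG_k\|_{C^1}\,O\big(M^{-1/2}+MR+R\log(1/R)\big).\label{outer}
\end{align}
Taking $M=1$ gives $|Y_{kl}|\le C\|gG_k\|_{C^1}$. For $|l|>4|k|$, the bound \eqref{mbound} gives $|Y_{kl}|\le C\|G_k\|_\infty|k|/|l|$. Hence $Y$ is bounded in $L^2$.

The same holds with $G$ replaced by any smooth observable whose $\mu_*$-mean is zero. Up to a bounded term, $\Omega Y'$ is the output for such an observable, namely the derivative of $G$ along the unforced flow. So $Y$ is bounded in $H^1$, which embeds compactly in $\cW$.

{\it Step 4: the limit $R\to0$.} Consider any sequence of admissible responses with $R\to0$ and $|\zeta|\le\epsilon$. Along a subsequence, $\Omega$, $\kappa$ and each Fourier coefficient of $W$ converge. Then $K_\zeta V+\cL W$ converges in $\cW$, and we may assume that $Y$ does too. It suffices to show that the limits, which we denote by the same letters, satisfy
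\begin{equation}\label{goal}
\|Y-K_\zeta V-\cL W\|\le\beta\|W\|+o(|\zeta|),
\end{equation}
where the $o$-term does not depend on the sequence.

Take coprime $k_0,l_0>0$ with $\omega_0:=l_0\Omega/k_0$ in the interior of $I$. Put $\psi=k_0\phi-l_0\tau$ and $s=(\omega-\omega_0)/R+A_0(\omega_0)V_0$. Along a further subsequence, for all such pairs, the measures $ds\,\nu_\omega$ project to measures in $(s,\psi)$ that converge on bounded sets to some $ds\,\nu_s$.

Let $(k,l)$ be a nonzero multiple of $(k_0,l_0)$, and consider \eqref{moments} for bounded $s$. If $(k'',l'')$ is not parallel to $(k,l)$ and $k''\ne0$, then $|\omega_{k''l''}-\omega_0|\ge\Omega/|k_0k''|$. So $m_{k''l''}\to0$ by \eqref{mbound}, uniformly in $l''$, and these moments drop out. The limits $m_j(s)=\int e^{ij\psi}d\nu_s$ therefore satisfy, for almost every $s$,
\begin{equation}\label{limitmom}
s\,m_j=-\sum_{n\ne0}h_n\,m_{j+n}\quad(j\ne0),\qquad h_n=A_{nk_0}(\omega_0)V_{-nl_0}.
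\end{equation}
This says that $\nu_s$ is invariant under $\dot\psi=s+\sum_{n\ne0}h_ne^{in\psi}$.

By \eqref{kernel} and the Plemelj formula, the $k$-th phase term of $\hat K(il\Omega)V_l$ equals
$$-\pv\int\frac{gG_kA_{-k}V_l}{\omega-\omega_{kl}}\,d\omega+i\pi\sgn(k)\,(gG_kA_{-k})(\omega_{kl})V_l .$$
In \eqref{outer} we let first $R\to0$ and then $M\to\infty$. The shift in the definition of $s$ is immaterial, as $m_j=O(1/s)$. With Step 2 and dominated convergence in $k$, we find
\begin{equation}\label{defect}
Y_l-\hat K(il\Omega)V_l=\sum_{k:\ \omega_{kl}\in\operatorname{int}I}(gG_k)(\omega_{kl})\,\delta_{kl},
\end{equation}
where, for $(k,l)=j(k_0,l_0)$,
$$\delta_{kl}=\lim_{M\to\infty}\int_{-M}^Mm_j\,ds-i\pi\sgn(j)h_{-j}.$$

{\it Step 5: the resonances.} For $k=l$, the equation for $\psi$ is the one in \eqref{sH}. Admissibility implies that $\nu_s$ is carried by $|\psi-\psi_0|\le\pi/2$ for almost every $|s|<b-2\|\tilde H\|_{C^1}$. After a rotation by $\psi_0$ and a scaling by $b$, Lemma \ref{lem:adler} applies. It shows that $\delta_{kk}$ equals $e^{ik\psi_0}\ell_k(\tilde H(\cdot+\psi_0))$, up to an error that is $O(|k|\|W\|)$ and, for fixed $k$, $o(\|W\|)$. The terms $k=l$ in \eqref{defect} thus add up to $\cL W+o(|\zeta|)$ in $\cW$.

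For $k\ne l$ and small $\zeta$ we have $k_0\ge k_*$. Also $l_0\ge2$, because $l_0/k_0\in(\frac12,2)\setminus\{1\}$. Hence
$$h:=\sum_{n\ne0}|h_n|\le\sup_{|j|\ge k_*}\|A_j\|_\infty\,\|W\| .$$
Equation \eqref{limitmom} gives $|m_j|\le h/|s|$ for $j\ne0$, and then $|m_j+h_{-j}/s|\le h^2/s^2$. We use this for $|s|>h$, and $|m_j|\le1$ for $|s|\le h$. It follows that $|\delta_{kl}|\le(4+\pi)h\le8h$. For each $k$ there are at most $2|k|$ such values of $l$. These terms therefore have total norm at most $\beta\|W\|+o(|\zeta|)$, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bif}]
Choose $\beta'>\beta$ with $\beta'\|\cS^{-1}\|<1$. On the ball $|\zeta|\le\epsilon$, define the set-valued map
$$\mathcal T(\zeta)=\{\zeta-\cS^{-1}(V-Y):\ Y\text{ is the output of an admissible response}\}.$$
By Lemma \ref{lem:adm} and the $H^1$-bound, $\mathcal T$ has nonempty convex values and a closed graph. The map $\zeta\mapsto\cS\zeta-V$ is a constant plus a compact operator, so $\mathcal T$ has relatively compact range. Moreover,
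$$V-Y=\cS\zeta+o(|\zeta|)-(Y-K_\zeta V-\cL W).$$
By Proposition \ref{prop:resp}, $\mathcal T$ maps the ball into itself when $\epsilon$ is small and $R<R_0(\epsilon)$. The Bohnenblust-Karlin theorem \cite{BK} states that a set-valued self-map of a closed convex subset of a Banach space with these properties has a fixed point. At a fixed point we have $Y=V$. Since $\epsilon$ is arbitrary, we can arrange that $\zeta\to0$ as $R\to0$. Finally, the oscillators that satisfy the first inequality in \eqref{forbidden} are locked, and their frequencies fill an interval of length $(2b_c+o(1))R$.
\end{proof}

\section{Weakly coupled oscillator systems}\label{sec:weak}

We now turn to the classical setting of phase reduction, in which heterogeneity and coupling are both of order $\varepsilon$:
\begin{equation}\label{weak}
\dot x=\mathsf F(x,\varepsilon\sigma)+\varepsilon\kappa\,\mathsf B(x)\int\mathsf G(x')\,d\mu_t .
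\end{equation}
The label $\sigma$ has a smooth, compactly supported density $\mathsf g$. We assume that $\mathsf F(\cdot,0)$ has an attracting hyperbolic periodic orbit. We also assume that its frequency $\omega_0$ has nonzero derivative with respect to the second argument of $\mathsf F$, and we scale this derivative to $1$. Diffusive coupling is included, by letting one component of $\mathsf G$ be constant.

Let $\mathsf A(\phi)$ be the gradient of the asymptotic phase multiplied by $\mathsf B$, evaluated on the orbit. Let $\mathsf A_k$ and $\mathsf G_k$ be the Fourier coefficients of $\mathsf A$ and $\mathsf G$ along the orbit. First-order phase reduction gives the Kuramoto-Daido model with coupling function $\sum_k\mathsf A_{-k}\mathsf G_ke^{ik\psi}$. Its dispersion functions are
$$d_k(w,\kappa)=1-ik\kappa\,\mathsf A_{-k}\mathsf G_k\int\frac{\mathsf g(\sigma)\,d\sigma}{w-ik\sigma},$$
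extended to $\re w=0$ by continuity, with $d_0=1$. We assume that this model loses stability in the standard way, through its first harmonic.
\begin{itemize}
\item[(W)] There are $\kappa_0>0$ and $\sigma_0$ with $\mathsf g(\sigma_0)>0$ such that, for $k\ge1$, $\re w\ge0$ and $0\le\kappa\le\kappa_0$, we have $d_k(w,\kappa)=0$ exactly at $(k,w,\kappa)=(1,i\sigma_0,\kappa_0)$. At this point $\partial_wd_1\ne0$ and $\re(\partial_\kappa d_1/\partial_wd_1)<0$.
\end{itemize}

\begin{thr}\label{thm:weak}
Assume (W). There is a $\kappa_1>\kappa_0$ such that, for every small $\varepsilon>0$, system \eqref{weak} has an incoherent state for $0\le\kappa\le\kappa_1$, and a threshold $\kappa_c=\kappa_0+O(\varepsilon)$ with the following properties.
\begin{itemize}
\item[{\it i)}] In the sense of Theorem \ref{thm:stab}, the incoherent state is stable for $0\le\kappa<\kappa_c$ and unstable for $\kappa_c<\kappa\le\kappa_1$.
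\item[{\it ii)}] If the operator $\cS_0$ defined in the proof is invertible, then Theorem \ref{thm:bif} applies, so that partially locked collective oscillations bifurcate at $\kappa_c$.
\end{itemize}
The operator $\cS_0$ depends only on $\mathsf A$, $\mathsf G$ and $\mathsf g$. Its invertibility is an open condition, and can be achieved by an arbitrarily small change of the $\mathsf A_k$ with $|k|\ge2$.
\end{thr}
\begin{proof}
Replace the integral in \eqref{weak} by a constant $h$. Each oscillator then has a periodic orbit, and the population average of $\mathsf G$ over these orbits has $h$-derivative $O(\varepsilon)$. The implicit function theorem gives a value $h_*(\varepsilon,\kappa)$ that equals this average. For $h=h_*$ the frequencies are $\omega=\bar\omega+\varepsilon\sigma+O(\varepsilon^2)$, with $\bar\omega(\varepsilon,\kappa)=\omega_0+O(\varepsilon)$.

We use $\omega$ as the label and put $G=\mathsf G-h_*$. Then (A1) and (A2) hold, on an interval $I$ of length $O(\varepsilon)$. As functions of $\phi$, $\kappa$ and $(\omega-\bar\omega)/\varepsilon$, and with all derivatives,
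$$\varepsilon g=\mathsf g+O(\varepsilon),\qquad A/\varepsilon=\kappa\mathsf A+O(\varepsilon),\qquad G_k=\mathsf G_k+O(\varepsilon)\quad(k\ne0).$$
The amplitude term of $\hat K$ is $O(\varepsilon)$, since $\partial_uF=O(\varepsilon)$. One integration by parts in $t$ shows that the $k$-th phase term is at most $C_N|k|^{-N}\jb{(\lambda-ik\bar\omega)/\varepsilon}^{-1}$, for every $N$. Only the nearest multiple of $i\bar\omega$ therefore matters. Uniformly in $k$, $\re w\ge0$ and $|\varepsilon\im w|\le\bar\omega/2$, we get
\begin{equation}\label{Kweak}
\hat K(ik\bar\omega+\varepsilon w)=ik\kappa\,\mathsf G_k\mathsf A_{-k}\int\frac{\mathsf g(\sigma)\,d\sigma}{w-ik\sigma}+O(\varepsilon).
\end{equation}
For $k=1$ and bounded $w$, this may be differentiated in $w$ and $\kappa$. The leading matrix has rank at most one, so $D=d_k+O(\varepsilon)$.

We have $d_k\to1$ as $|k|+|w|\to\infty$. By (W), for $\kappa_1$ close to $\kappa_0$, all zeros of $D$ with $\re\lambda\ge0$ and $\kappa\le\kappa_1$ lie near $(k,w,\kappa)=(1,i\sigma_0,\kappa_0)$ or its conjugate. Extend $D$ and $d_1$ to $\re w<0$ as $C^1$ functions that differ by $O(\varepsilon)$ in $C^1$. The implicit function theorem gives a unique zero $w(\kappa)$ of $D$ near $i\sigma_0$, and $\re w'(\kappa)>0$. It crosses the axis at a value $\kappa_c=\kappa_0+O(\varepsilon)$. Theorem \ref{thm:stab} now gives {\it i)}.

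Put $\Omega_c=\bar\omega+\varepsilon\im w(\kappa_c)$. By \eqref{Kweak}, the kernel of $1-\hat K(i\Omega_c)$ is one-dimensional and converges to the span of $\mathsf G_1$. Since $\mathsf A_{-1}\mathsf G_1\ne0$, condition (B) holds. Use $(\Omega-\bar\omega)/\varepsilon$ as the frequency variable, and identify the subspaces $\{v^*W_1=0\}$ with their limit by maps close to the identity. By \eqref{Kweak} and the definition of $\cL$, the operator $\cS$ then converges in norm as $\varepsilon\to0$. We call the limit $\cS_0$. If $\cS_0$ is invertible, then $\|\cS^{-1}\|$ stays bounded, and this remains true in the original variables. On the other hand, $|I|=O(\varepsilon)$ implies that $k_*\ge1/(C\varepsilon)$. The factors $\varepsilon^{-1}$ in $g$ and $\varepsilon$ in $A$ cancel in $\beta$, so $\beta\to0$. This proves {\it ii)}.

Finally, multiply all $\mathsf A_k$ with $|k|\ge2$ by a real number $\theta$. This does not change $\kappa_0$ or $\sigma_0$, and it preserves (W) for $\theta$ near $1$. The limit operator becomes $\cS_{00}+\theta\,\mathcal C$, with $\mathcal C$ compact. The operator $\cS_{00}$ is the identity on the harmonics $l\ne\pm1$, and its first block is invertible by (W) and Remark \ref{rem:hopf}. By the spectral theorem for compact operators, $\cS_{00}+\theta\,\mathcal C$ is invertible for all $\theta$ outside a discrete set.
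\end{proof}

\section{Application to Stuart-Landau oscillators}\label{sec:SL}

We finish with the population
\begin{equation}\label{SL}
\dot z=(\alpha+i\omega-|z|^2)z+\kappa Z,\qquad Z=\int z\,d\mu_t,\qquad z\in\mathbb C,\quad\alpha>0 .
\end{equation}
We assume that $g$ is symmetric about $\omega_0$ and nonincreasing on $[\omega_0,\infty)$. In the stiff limit $\alpha\to\infty$ this is the Kuramoto model \cite{K75}, whose order parameter grows like $\sqrt{\kappa-\kappa_c}$ if $g''(\omega_0)<0$.

\begin{thr}\label{thm:SL}
Define $\kappa_c$ by
\begin{equation}\label{kc}
\frac1{\kappa_c}=\frac\pi2g(\omega_0)+\int\frac{\alpha\,g(\omega)\,d\omega}{4\alpha^2+(\omega-\omega_0)^2}.
\end{equation}
The incoherent state of \eqref{SL} is nonlinearly stable for $0\le\kappa<\kappa_c$ and unstable for $\kappa>\kappa_c$. For every $\kappa$ slightly above $\kappa_c$ there is a partially locked solution with $Z(t)=Re^{i\omega_0t}$, where
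\begin{equation}\label{linearlaw}
R=\frac{3\,\alpha^{3/2}}{2\,g(\omega_0)\,\kappa_c^3}\,(\kappa-\kappa_c)+o(\kappa-\kappa_c).
\end{equation}
\end{thr}

Formula \eqref{kc} is the analogue of the linear stability boundary found in \cite{MMS} for diffusive coupling. A linear onset is known for phase models with a second harmonic in the coupling function \cite{Daido,CD,Chiba17}. The first-order reduction of \eqref{SL} has no such harmonic, and we have not found \eqref{linearlaw} in the literature. The rest of this section proves the theorem.

\subsubsection*{The threshold}
Take $G=\kappa z$. The linearised flow along a cycle rotates a perturbation by $e^{i\omega t}$, and contracts its radial part by $e^{-2\alpha t}$. Averaging over the phase shows that $K(t)$ is multiplication by $\frac\kappa2(1+e^{-2\alpha t})\int e^{i\omega t}g\,d\omega$. So $D(\lambda)=D_+(\lambda)\overline{D_+(\bar\lambda)}$, where
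$$D_+(\lambda)=1-\frac\kappa2\big(J(\lambda)+J(\lambda+2\alpha)\big),\qquad J(\lambda)=\int\frac{g\,d\omega}{\lambda-i\omega}.$$
For $\lambda=x+i(\omega_0+\xi)$ with $x>0$,
$$\im J(\lambda)=-\int_0^\infty\frac{v\,\big(g(\omega_0+\xi-v)-g(\omega_0+\xi+v)\big)}{x^2+v^2}\,dv .$$
This has the sign of $-\xi$, and weakly so in the limit $x=0$. Zeros of $D_+$ with $x\ge0$ therefore have $\xi=0$. On that line $J=\int g(\omega_0+xv)(1+v^2)^{-1}dv$, which decreases from $\pi g(\omega_0)$ to $0$. Hence $D$ has no zero with $\re\lambda\ge0$ for $\kappa<\kappa_c$, and it has one with $\re\lambda>0$ for $\kappa>\kappa_c$. Theorem \ref{thm:stab} gives the stability statements.

\subsubsection*{The forced oscillator}
We scale $\alpha$ to $1$ and pass to the frame that rotates with frequency $\omega_0$, so that $g$ is even. Under a constant field $h>0$, the variable $z=re^{i\theta}$ satisfies
$$\dot r=r-r^3+h\cos\theta,\qquad\dot\theta=\omega-h\sin\theta/r .$$
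For small $h$ there is a unique invariant circle $r=r(\theta,\omega,h)$ near $r=1$, of class $C^5$ in all variables \cite{Fenichel}. Write $r=1+h\rho+O(h^2)$. The first normal homological equation, in the terminology of \cite{GNR}, is $(\omega\partial_\theta+2)\rho=\cos\theta$. Its solution is
$$\rho=\frac{2\cos\theta+\omega\sin\theta}{4+\omega^2}.$$
We place each oscillator at the stable equilibrium on this circle if there is one. If there are no equilibria, we distribute it according to the invariant measure. Let $Z(h)$ be the resulting mean of $z$. It is real by symmetry, and continuous by dominated convergence. We obtain a solution of \eqref{SL} whenever $h=\kappa Z(h)$.

\subsubsection*{The locked oscillators}
The equilibria are given by $r^3-r=h\cos\theta$ and $\omega=h\sin\theta/r$. This defines $r$ and $\omega$ as functions of $\theta$, with
$$\frac{d\omega}{d\theta}=\frac{h\cos\theta}r+\frac{h^2\sin^2\theta}{r^2(3r^2-1)}.$$
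The Jacobian at an equilibrium has negative trace and determinant $(3r^2-1)\,d\omega/d\theta$. The stable equilibria are therefore those with $|\theta|<\theta_c$, where $\theta_c=\pi/2+O(h)$. They correspond to $|\omega|<\omega_h$, where $\omega_h=h+O(h^2)$. Since $g(\omega)=g(0)+O(h^2)$ in this range, their contribution to $Z(h)$ is
\begin{align}
\int_{-\theta_c}^{\theta_c}r\cos\theta\,\frac{d\omega}{d\theta}\,g\,d\theta&=g(0)\int_{-\pi/2}^{\pi/2}\Big(h\cos^2\theta+\frac{h^2}2\sin^2\theta\cos\theta\Big)d\theta+O(h^3)\nonumber\\
&=g(0)\Big(\frac\pi2h+\frac13h^2\Big)+O(h^3).\label{locked}
\end{align}

\subsubsection*{The drifting oscillators}
For $|\omega|>\omega_h$, let $\mathbb E$ denote the time average along the circle, and let a prime denote $\partial_\theta$. The $\theta$-derivative of the vector field on the circle has average zero, because it equals $\frac d{dt}\log|\dot\theta|$. This gives the exact identity $\mathbb E[\cos\theta/r]=\mathbb E[r'\sin\theta/r^2]$. Consequently,
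\begin{align*}
\mathbb E[r\cos\theta]&=\mathbb E\big[(r-1/r)\cos\theta+r'\sin\theta/r^2\big]\\
&=h\,\frac{1+3\,\mathbb E[\cos2\theta]+\frac32\omega\,\mathbb E[\sin2\theta]}{4+\omega^2}+h^2\,\mathbb E[\chi]+O(h^3),
\end{align*}
for a continuous function $\chi(\theta,\omega)$. The symmetry $(h,\theta)\mapsto(-h,\theta+\pi)$ shows that $\chi$ has mean zero in $\theta$. For fixed $\omega\ne0$ the invariant measure tends to the uniform one as $h\to0$. So the term with $\chi$ contributes $o(h^2)$ to $Z(h)$.

Invariance also gives $\omega\,\mathbb E[e^{ik\theta}]=h\,\mathbb E[e^{ik\theta}\sin\theta/r]$ for $k\ne0$. Using this twice, we get $|\mathbb E[e^{2i\theta}]|\le Ch^2/\omega^2$ on the support of $g$. For $\omega=hs$ with $|s|>1$ fixed, $\mathbb E[e^{2i\theta}]$ converges to $q(s)^2$, with $q$ as in \eqref{qdef}. Since $\int_\R q^2\,ds=0$, we have
$$\int_{|s|>1}q^2\,ds=-\int_{-1}^1(1-2s^2)\,ds=-\frac23 .$$
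By dominated convergence in $s$, the drifting oscillators contribute
\begin{equation}\label{drift}
h\Big(\int\frac{g\,d\omega}{4+\omega^2}-\frac12g(0)h\Big)+h^2g(0)\cdot\frac34\cdot\Big(-\frac23\Big)+o(h^2).
\end{equation}
The second term in the first bracket accounts for the missing range $|\omega|<\omega_h$.

\subsubsection*{Conclusion}
Adding \eqref{locked} and \eqref{drift} gives
$$Z(h)=\frac h{\kappa_c}-\frac23\,g(0)\,h^2+o(h^2).$$
With $R=Z(h)$ and $\kappa=h/Z(h)$, this yields $\kappa-\kappa_c=\frac23g(0)\kappa_c^3R+o(R)$. By continuity, every $\kappa$ slightly above $\kappa_c$ is attained. To restore $\alpha$ we replace $(\kappa,R,g(0))$ by $(\kappa/\alpha,R/\sqrt\alpha,\alpha g(\omega_0))$. The result is \eqref{linearlaw}, which completes the proof of Theorem \ref{thm:SL}. \qed

\begin{remk}
For $\alpha=1$, the phase equation of an oscillator with $\omega=O(h)$ is
$$\dot\theta=\omega-h\sin\theta+\tfrac14h^2\sin2\theta+O(h^3).$$
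The second-order term supplies the harmonic that first-order reduction lacks. In terms of the normalised order parameter $R/\sqrt\alpha$, the slope in \eqref{linearlaw} is of order $\alpha$ for large $\alpha$. It becomes infinite only in Kuramoto's limit.
\end{remk}

\end{document}
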